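\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Identification and Optimal Estimation of Ascending Auctions\\ from Prices at Two Auction Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ascending auctions in which each valuation is the sum of a private component and an unobserved auction effect. Both distributions are unknown, and the data record only the transaction price, for two different numbers of bidders. Point identification from such data has been established for piecewise real analytic densities. We show that it holds whenever the private component has a regular finite endpoint, for instance when its density is positive and twice continuously differentiable near the top of its support. Its distribution is unrestricted elsewhere, the auction effect may be unbounded, and competing structures need not satisfy any regularity condition. It follows that identification is generic among all pairs of distributions. It is not universal: for every two auction sizes we construct distinct structures with analytic densities on the real line that generate the same prices. Finally, when both sizes are at least three, we determine the minimax rate for the private value density on the interior of its support. A minimum distance estimator attains the rate that would be optimal if the distribution of the auction effect were known.
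\end{abstract}

\section{Introduction}

Ascending auctions are used to sell timber, used cars and a wide range of goods online. The transaction price is often the only bid that can be read as a valuation, and sometimes the only bid on record. With independent private values, the price and the number of bidders identify the distribution of valuations \citep{AH}. In most applications, however, bidders know features of the object that the analyst does not. Price dispersion then mixes variation between auctions with variation between bidders, and only the latter creates information rents. Separating the two is necessary for evaluating reserve prices or the benefits of competition. See \citet{HK} for a survey.

Most solutions require several observations from each auction. \citet{LPV} and \citet{Kras} apply repeated measurement deconvolution to first-price bids. \citet{FL} combine two order statistics with the reserve price. \citet{CLX} prove that two order statistics identify the additive model when the private component has a light-tailed density and a finite endpoint; see also \citet{Luo}. \citet{LX} treat discrete nonseparable heterogeneity using consecutive order statistics.

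With one price per auction, the natural source of information is exogenous variation in the number of bidders. It changes the distribution of the relevant order statistic and leaves the auction effect alone, much as class size does in \citet{Graham}. \citet{AGQ} use this variation to bound seller profit and bidder surplus. The closest work to ours is \citet{HQT}, who introduced the strategy of point identifying the additive model from variation in the number of bidders. Their theorem assumes piecewise real analytic densities. This leaves open whether prices identify the model under the finite smoothness conditions that are customary in auction econometrics \citep{GPV}, whether identification can fail, and how accurately the value distribution can be estimated. To our knowledge no optimal rate is known for these data.

We answer these three questions. Identification needs only a local condition at one end of the support of the private component. The identified structures form a dense $G_\delta$ set, but there are unidentified structures with everywhere analytic densities. Over standard smoothness classes, and for auction sizes of at least three, ignorance of the distribution of the auction effect does not change the optimal rate of convergence.

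Several of our tools come from earlier work. We eliminate the auction effect by cross-multiplying characteristic functions, as \citet{CLX} do for two order statistics and \citet{XLTK} do in blind channel identification. Near a regular endpoint we reduce the resulting identity to a nonlinear Volterra equation. Uniqueness for such equations is studied by \citet{Grip} and \citet{BO}, and we use the comparison by translation found, for example, in \citet{ABB}. The rate in our last theorem is the deconvolution rate of \citet{Fan}. The main step in attaining it is a Lipschitz stability estimate for the Volterra equation, which degenerates at the endpoint.

Section \ref{sec:model} introduces the model and its basic restriction, and works through a simple case. Section \ref{sec:est} defines the estimator. Section \ref{sec:res} states the regularity conditions and the main results, and Section \ref{sec:con} concludes. All proofs are in the appendix.

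\section{Ascending Auctions with Random Auction Effects}\label{sec:model}

Consider an auction with $k\ge2$ bidders. Bidder $i$ knows her valuation $A+X_i$, where $A$ is the auction effect and $X_i$ is her private component. A multiplicative model takes this form in logarithms. Write $X_{k-1:k}$ for the second highest private component.

\begin{assumption}\label{a:model}
The variables $A,X_1,\dots,X_k$ are independent. The distribution function of $A$ is $H$, that of each $X_i$ is $F$, and neither depends on $k$. The price is $A+X_{k-1:k}$. Its distribution is observed for $k=n$ and $k=m$, where $2\le n<m$.
\end{assumption}

We call any pair $(F,H)$ of distribution functions on $\R$ a \emph{structure}. Two structures are \emph{equivalent} if they generate the same two price distributions. A constant can always be moved from $A$ to the $X_i$. Accordingly, $(F,H)$ is \emph{identified} if every equivalent structure has the form $(F(\cdot-c),H(\cdot+c))$. This definition places no restriction on the competing structure.

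The distribution function of $X_{k-1:k}$ is $G_k(F)$, where
\[
G_k(u)=ku^{k-1}-(k-1)u^k,\qquad G_k'(u)=k(k-1)u^{k-2}(1-u).
\]
Since $G_k$ is a homeomorphism of $[0,1]$, a single price distribution can always be explained with $A=0$. Thus at least two sizes are needed.

Let $L_k(t;F)$, $\phi_H(t)$ and $\phi_k(t)$ be the characteristic functions of $X_{k-1:k}$, of $A$ and of the price. Then $\phi_k=\phi_HL_k(\cdot;F)$, so the true $F$ satisfies the moment conditions
\begin{equation}\label{eq:moment}
\phi_n(t)L_m(t;F)-\phi_m(t)L_n(t;F)=0,\qquad t\in\R .
\end{equation}
They are informative at every $t$ with $\phi_H(t)\neq0$.

\begin{assumption}\label{a:H}
The function $\phi_H$ does not vanish identically on any open interval.
\end{assumption}

This holds if $A$ is bounded on one side, if it has a finite moment generating function near zero, or if it is infinitely divisible. No density is required.

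\begin{lem}\label{lem:cross}
Let $(F,H)$ and $(\tilde F,\tilde H)$ be equivalent. Suppose either that (i) $H$ satisfies Assumption \ref{a:H}, or that (ii) the supports of $F$ and $\tilde F$ are both bounded above or both bounded below. Then
\begin{equation}\label{eq:cross}
L_n(t;F)L_m(t;\tilde F)=L_m(t;F)L_n(t;\tilde F),\qquad t\in\R .
\end{equation}
\end{lem}

Appendix \ref{app:cross} contains the proof. To see what \eqref{eq:cross} can deliver, take $n=2$, $m=3$ and $F$ uniform on $[0,1]$. Suppose for now that $\tilde F$ has a finite upper endpoint, and let $\tilde S$ be the distribution function of the distance from it. The distance of the second highest draw from the endpoint has distribution function $\tilde S^2$ with two bidders and $3\tilde S^2-2\tilde S^3$ with three. Hence \eqref{eq:cross} gives
\[
\int_0^y(y-x)^2\tilde S(x)^3\,dx=\int_0^y(y-x)^3\tilde S(x)^2\,dx,\qquad 0<y<1 .
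\]
Three differentiations yield $\tilde S(y)^3=3\int_0^y\tilde S(x)^2dx$. As $\tilde S(y)>0$ for $y>0$, the only solution is $\tilde S(y)=y$. The derivatives fell on the true distribution, so no smoothness of $\tilde F$ was needed. In general the constant $3$ is replaced by a convolution kernel that depends on $F$ only near its endpoint.

\section{The Estimator}\label{sec:est}

Suppose that we observe independent prices from $R$ auctions of each size, and let $\hat\phi_n$ and $\hat\phi_m$ be the empirical characteristic functions. Fix an integer $s\ge3$ and constants $\beta>0$ and $M\ge2$.

Let $\mathcal F$ consist of the distributions with median zero whose support is a compact interval, on which the density $f$ is $s$ times continuously differentiable and satisfies
\[
f\ge 1/M,\qquad |f^{(j)}|\le M\quad(0\le j\le s).
\]
The endpoints are unknown, and the median restriction is the location normalization. Let $\mathcal H$ consist of all $H$ with $|\phi_H(t)|\ge M^{-1}(1+|t|)^{-\beta}$ for every $t$.

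Put $T=R^{1/(2s+2\beta+1)}$ and $q=\lceil\beta\rceil+1$. The sample version of \eqref{eq:moment} leads to the criterion
\begin{equation}\label{eq:crit}
Q_R(F)=\int\big|\hat\phi_n(t)L_m(t;F)-\hat\phi_m(t)L_n(t;F)\big|^2\,
\frac{t^4(1+|t|)^{2\beta}}{(1+|t|/T)^{2q}}\,dt .
\end{equation}
Our estimator $\hat f$ is the density of any measurable choice $\hat F\in\mathcal F$ with $Q_R(\hat F)\le\inf_{\mathcal F}Q_R+1/R$.\footnote{For $n\ge3$ the functions $t^2L_k(t;F)$, $k=n,m$, are bounded uniformly over $\mathcal F$, as shown in Appendix \ref{app:upper}. They therefore lie in a separable weighted $L^2$ space on which the criterion is continuous. One may take the first admissible element of a fixed dense sequence.} The procedure does not estimate $H$, and it does not divide by an empirical characteristic function.

\section{Theoretical Results}\label{sec:res}

We begin with identification, for which the classes $\mathcal F$ and $\mathcal H$ play no role.

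\begin{assumption}\label{a:end}
The support of $F$ has a finite endpoint with the following property. Let $S$ be the distribution function of the distance of $X_i$ from that endpoint. Put $d=2$ for an upper endpoint and $d=n-1$ for a lower one. Then either

(a) $S(0)>0$; or

(b) there are $a,c,\eta,C,y_0>0$ such that, with $J=\lceil da\rceil+1$, the function $S$ is $J$ times continuously differentiable on $(0,y_0]$ and
\[
\Big|\frac{\mathrm d^j}{\mathrm dy^j}\big(S(y)-cy^a\big)\Big|\le Cy^{a+\eta-j},\qquad 0<y\le y_0,\quad 0\le j\le J .
\]
\end{assumption}

Part (a) covers finite type spaces and mass points at a price floor or ceiling. Part (b) holds, for all $n$ and $m$, if the density is positive and twice continuously differentiable on a closed interval ending at the top of the support. It holds for every density that is analytic up to a finite endpoint, and for all beta, gamma, Weibull and Pareto distributions. The number $y_0$ may be arbitrarily small. Beyond it, $F$ may have atoms, gaps, a singular part or a heavy tail.

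\begin{thm}\label{thm:id}
Suppose Assumptions \ref{a:model} and \ref{a:end} hold.

(a) Under Assumption \ref{a:H}, the structure $(F,H)$ is identified.

(b) Without Assumption \ref{a:H}, it is identified among the structures whose private component is bounded on the same side as in Assumption \ref{a:end}.
\end{thm}

The proof, in Appendix \ref{app:id}, has three parts. Comparing the tails of the two sides of \eqref{eq:cross} shows that $\tilde F$ must also have a finite endpoint. Near that endpoint, $F$ and $\tilde F$ solve the same Volterra equation with a positive kernel, and so they coincide. Finally, at a first point of disagreement, \eqref{eq:cross} pairs their difference only with the part of $F$ next to the endpoint. The same kernel therefore extends the agreement past that point. This is why a local condition gives a global conclusion.

\begin{rem}\label{rem:random}
As in \citet{HQT}, the number of bidders need not be observed auction by auction. Suppose that there are two regimes with known, distinct, finitely supported distributions of $k\ge2$, ordered by likelihood ratio. If Assumption \ref{a:end} holds at an upper endpoint, Theorem \ref{thm:id} applies to the two regime-specific price distributions. See Appendix \ref{app:coord}.
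\end{rem}

Since Theorem \ref{thm:id}(a) excludes all competitors, it has consequences for structures that violate its assumptions.

\begin{thm}\label{thm:generic}
Under Assumption \ref{a:model}, the identified structures form a dense $G_\delta$ subset of the space of all structures with the topology of weak convergence. The same is true in the space of all pairs of densities with the $L^1$ topology.
\end{thm}

Both spaces are completely metrizable, so identification is generic in the sense of Baire. The next result shows that there are exceptions, and that analyticity without a finite endpoint does not remove them.

\begin{thm}\label{thm:non}
For every $2\le n<m$ there are two equivalent structures $(F,H)$ and $(\tilde F,\tilde H)$ such that $\tilde F$ is not a translate of $F$. All four distributions have strictly positive real analytic densities on $\R$ and finite moment generating functions near zero. The two structures imply different expected prices for some other number of bidders.
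\end{thm}

In the construction, raising the number of bidders from $n$ to $m$ only shifts the price distribution. This property survives a periodic change of scale, as it does for max-semistable laws.

We turn to estimation. Fix $\tau\in(0,1/4]$, and for $F\in\mathcal F$ let $I(F)=[F^{-1}(\tau),F^{-1}(1-\tau)]$.

\begin{thm}\label{thm:rate}
Suppose Assumption \ref{a:model} holds with $n\ge3$. There are constants $c,C>0$, depending only on $(n,m,s,\beta,M,\tau)$, such that the following statements hold for all $R\ge1$.

(a) The estimator of Section \ref{sec:est} satisfies
\[
\sup_{F\in\mathcal F,\,H\in\mathcal H}E\int_{I(F)}(\hat f-f)^2\le CR^{-2s/(2s+2\beta+1)} .
\]

(b) Let $H$ be the gamma distribution with shape $\beta$ and scale one, which belongs to $\mathcal H$. Every estimator $\check f$, including one that uses knowledge of $H$, satisfies
\[
\sup_{F\in\mathcal F}E\int_{I(F)}(\check f-f)^2\ge cR^{-2s/(2s+2\beta+1)} .
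\]
\end{thm}

In terms of rates, a second auction size is thus as useful as knowing $H$. If the data contain three distinct sizes, two of them meet the requirement $n\ge3$. The difficulty in part (a) is that few prices come from the neighborhood of the endpoint, so errors made there could spread through the support. Lemma \ref{lem:stab} shows that their only uncontrolled effect is a translation of $F$, which the median normalization removes.

\section{Conclusion}\label{sec:con}

Prices at two auction sizes identify the additive model whenever the private component has one regular endpoint, and they identify it generically. For sizes of at least three they also allow estimation at the rate attainable with a known distribution of the auction effect. Theorem \ref{thm:non} shows that some restriction on the private component is unavoidable. We do not claim that Assumption \ref{a:end} is necessary. In particular, our results do not decide identification at a normal or lognormal private component. The optimal rate when one of only two sizes equals two, and adaptation to unknown $s$ and $\beta$, also remain open.

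\appendix
\numberwithin{equation}{section}
\part*{Appendix}

\section{Preliminaries}

The symbol $*$ denotes convolution of functions or measures, and $\delta$ is the unit mass at zero. Kernels defined on an interval starting at zero vanish on the negative axis. The constants $c$ and $C$ may change from line to line.

\subsection{Endpoint Coordinates}\label{app:coord}

Both endpoints can be treated with a pair of polynomials of the following kind.

\begin{condition}\label{c:poly}
The polynomials $P_1,P_2$ map $[0,1]$ onto itself and have positive derivatives on $(0,1)$. As $u\to0$, $P_i(u)=p_iu^{d_i}(1+O(u))$ with $p_i>0$ and $1\le d_1<d_2$. Moreover $P_2'=\psi P_1'$, where $\psi$ is continuous and strictly increasing on $[0,1]$ and $\psi(0)=0$.
\end{condition}

\noindent\textbf{Verification of Condition \ref{c:poly}.} At a lower endpoint take $P_1=G_n$ and $P_2=G_m$. Then $(d_1,d_2)=(n-1,m-1)$, and $\psi$ is a positive multiple of $u^{m-n}$.

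At an upper endpoint we reflect the axis. The second highest draw becomes the second lowest, whose distribution function is $\Gamma_k(S)$ with $\Gamma_k(u)=1-G_k(1-u)$. Put
\begin{equation}\label{eq:upperP}
\lambda=\frac{n(n-1)}{m(m-1)},\qquad P_1=\Gamma_n,\qquad P_2=\frac{\Gamma_n-\lambda\Gamma_m}{1-\lambda}.
\end{equation}
Since $\Gamma_k'(u)=k(k-1)u(1-u)^{k-2}$, we get $\psi(u)=[1-(1-u)^{m-n}]/(1-\lambda)$ and $(d_1,d_2)=(2,3)$. In both cases $d_1$ is the number $d$ of Assumption \ref{a:end}.

For Remark \ref{rem:random}, let $\pi_1,\pi_2$ be the participation distributions, with $\pi_2$ the larger, and set $g_j(v)=\sum_k\pi_j(k)k(k-1)v^{k-2}$. In \eqref{eq:upperP} use the mixtures $\sum_k\pi_j(k)\Gamma_k$ and $\lambda=g_1(1)/g_2(1)<1$. Then $\psi(u)=[1-\lambda (g_2/g_1)(1-u)]/(1-\lambda)$. For $v>0$, the quantity $v\,[\log(g_2/g_1)]'(v)$ is the difference between the means of two distinct distributions ordered by likelihood ratio, so it is positive. Condition \ref{c:poly} follows, again with $(d_1,d_2)=(2,3)$. \hfill$\square$

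\medskip
Given $\tilde F$, let $\tilde S$ be the distribution function of $\tilde X\sim\tilde F$ at a lower endpoint, and of $-\tilde X$ at an upper endpoint. Put $U_i=P_i(S)$ and $V_i=P_i(\tilde S)$, and let $\mu_i$ and $\nu_i$ be the corresponding probability measures. Relation \eqref{eq:cross} is preserved by reflection, by translating either distribution, and by the linear combination in \eqref{eq:upperP}. It therefore reads
\begin{equation}\label{eq:meas}
\mu_1*\nu_2=\mu_2*\nu_1 .
\end{equation}
The differences $D_i=V_i-U_i$ have the same sign, and integrating $P_2'=\psi P_1'$ gives
\begin{equation}\label{eq:coerce}
|D_2(y)|\ge\psi\big(\min\{S(y),\tilde S(y)\}\big)\,|D_1(y)| .
\end{equation}

\subsection{A Local Convolution Quotient}

For $b>0$ let $Y_b(y)=y^{b-1}/\Gamma(b)$ on $y>0$, where $\Gamma(\cdot)$ is the gamma function, and let $Y_0=\delta$. Then $Y_b*Y_{b'}=Y_{b+b'}$. Convolution with $Y_b$ is injective on $L^1[0,y_0]$, as one sees by completing $b$ to an integer and differentiating.

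\begin{lem}\label{lem:kappa}
Under Assumption \ref{a:end}(b) there are $y_1>0$ and an integrable function $\kappa>0$ on $(0,y_1]$ such that

(a) $U_2=\kappa*U_1$ on $[0,y_1]$;

(b) if $g\in L^1[0,y_1]$ and $U_1*g=0$ on $[0,y_1]$, then $g=0$ almost everywhere.
\end{lem}

\begin{proof}
We may assume $\eta\le a$. Expanding the polynomial $P_i$ and using Leibniz's rule, we have on $(0,y_0]$
\[
U_i=c_iY_{d_ia+1}+B_i,\qquad |B_i^{(j)}(y)|\le Cy^{d_ia+\eta-j}\quad(0\le j\le J),
\]
with $c_i>0$. Put $\alpha=d_1a+1$, $\theta=J-\alpha\in[0,1)$ and $K_i=Y_\theta*B_i$. If $\theta>0$, then
\[
K_i(y)=\frac{y^\theta}{\Gamma(\theta)}\int_0^1(1-v)^{\theta-1}B_i(yv)\,dv .
\]
Differentiation under the integral gives $|K_i^{(j)}(y)|\le Cy^{d_ia+\eta+\theta-j}$ for $j\le J$. The same bound is immediate if $\theta=0$. The exponent is positive for $j<J$ and exceeds $-1$ for $j=J$. Thus $r_i=K_i^{(J)}$ is integrable and $K_i=Y_J*r_i$. Cancelling $Y_\theta$ gives $B_i=Y_\alpha*r_i$. With $b=(d_2-d_1)a$ we obtain
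\[
U_1=Y_\alpha*(c_1\delta+r_1),\qquad U_2=Y_\alpha*(c_2Y_b+r_2),\qquad |r_1|\le CY_\eta,\quad |r_2|\le CY_{b+\eta}.
\]
The Neumann series shows that $c_1\delta+r_1$ has a convolution inverse $c_1^{-1}\delta+r$ on $[0,y_0]$, with $|r|\le\sum_{j\ge1}C^jY_{j\eta}\le C'Y_\eta$. This proves (b) for every $y_1\le y_0$. The function
\[
\kappa=(c_1^{-1}\delta+r)*(c_2Y_b+r_2)=(c_2/c_1)\,Y_b\,\big(1+O(y^\eta)\big)
\]
satisfies (a) and is positive near zero.
\end{proof}

\subsection{An Interpolation Inequality}

For $g\in L^2(\R)$ with Fourier transform $\hat g$, write $\|g\|_T^2=\int|\hat g(t)|^2(1+|t|/T)^{-2q}dt$.

\begin{lem}\label{lem:interp}
Let $\ell\in[1/M,M]$ and $T\ge1$. Suppose that $g\in L^2(\R)$ is real and its restriction to $[0,\ell]$ is $C^s$, with $|g^{(s)}|\le K$ there. Then $\|g\|_{L^2[0,\ell]}\le C(\|g\|_T+KT^{-s})$, where $C$ depends only on $(s,q,M)$.
\end{lem}

\begin{proof}
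Split $[0,\ell]$ into $\lceil T\rceil$ cells of equal length $h\asymp1/T$. On each cell let $p$ be a Taylor polynomial of $g$ of degree $s-1$, and let $p=0$ outside $[0,\ell]$. Then $|g-p|\le Kh^s$ on $[0,\ell]$. Fix a nonzero $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$. Let $\zeta$ be obtained by multiplying $p$ on each cell by the rescaled copy of $\omega$. Equivalence of norms on polynomials of degree below $s$ gives
\[
\int p\zeta\ge c\|p\|_2^2,\qquad \|\zeta\|_2+h^q\|\zeta^{(q)}\|_2\le C\|p\|_2 .
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality, $|\int g\zeta|\le C\|g\|_T\|p\|_2$. Hence $c\|p\|_2^2\le C(\|g\|_T+Kh^s)\|p\|_2$, and the claim follows.
\end{proof}

\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}

Write $L_k=L_k(\cdot;F)$ and $\tilde L_k=L_k(\cdot;\tilde F)$. Equivalence means $\phi_HL_k=\phi_{\tilde H}\tilde L_k$ for $k=n,m$. Therefore
\[
\phi_H(L_n\tilde L_m-L_m\tilde L_n)=\phi_{\tilde H}(\tilde L_n\tilde L_m-\tilde L_m\tilde L_n)=0 .
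\]
In case (i), \eqref{eq:cross} holds on a dense set, and hence everywhere by continuity.

In case (ii) it holds near zero, and the difference of its two sides is the Fourier transform of a finite signed measure carried by a half-line. Such a transform extends analytically to a half-plane and is continuous up to the boundary. By Schwarz reflection, it vanishes identically if it vanishes on an interval. \hfill$\square$

\section{Proofs of Theorems \ref{thm:id}--\ref{thm:rate}}

\subsection{Proof of Theorem \ref{thm:id}}\label{app:id}

Let $(\tilde F,\tilde H)$ be an equivalent structure. In both parts of the theorem Lemma \ref{lem:cross} applies, so \eqref{eq:meas} holds.

\medskip\noindent\textbf{Step 1: $\tilde S$ has a finite lower endpoint.}
Put $\gamma=d_2/d_1>1$. Condition \ref{c:poly} gives $P_2\le CP_1^\gamma$ on $[0,1]$. Assumption \ref{a:end} gives $U_2(\epsilon)\ge c\epsilon^b$ for $0<\epsilon\le1$ and some $b\ge0$. Since $\mu_1$ is carried by $[0,\infty)$,
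\[
c\epsilon^bV_1(y-\epsilon)\le(\mu_2*\nu_1)(-\infty,y]=(\mu_1*\nu_2)(-\infty,y]\le V_2(y)\le CV_1(y)^\gamma .
\]
We apply De Giorgi's iteration. The numbers $v_j=V_1(y-1+2^{-j})$ satisfy $v_{j+1}\le C2^{bj}v_j^\gamma$, with $C$ independent of $y$. Let $z=2^{-(b+1)/(\gamma-1)}<1$, and take $y$ so negative that $Cv_0^{\gamma-1}\le z$. Induction gives $v_j\le v_0z^j$, so $V_1(y-1)=0$.

Translate $\tilde S$ so that its lower endpoint is zero. Then $S$ and $\tilde S$ vanish on $(-\infty,0)$ and are positive on $(0,\infty)$. Integrating \eqref{eq:meas} once and twice, and using commutativity of convolution, we get
\begin{equation}\label{eq:three}
\mu_1*D_2=\mu_2*D_1,\qquad U_1*V_2=U_2*V_1,\qquad U_1*D_2=U_2*D_1 .
\end{equation}
Steps 2 and 3 prove $S=\tilde S$ under Assumption \ref{a:end}(b). Step 4 does so under Assumption \ref{a:end}(a).

\medskip\noindent\textbf{Step 2: Agreement near the endpoint.}
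By \eqref{eq:three} and Lemma \ref{lem:kappa}(a), $U_1*(V_2-\kappa*V_1)=0$ on $[0,y_1]$. Lemma \ref{lem:kappa}(b) gives $V_2=\kappa*V_1$ almost everywhere there. The right side is continuous and $V_2$ is right-continuous. Hence the identity holds on all of $(-\infty,y_1)$, and $\tilde S$ is continuous on that set.

Fix $h\in(0,y_1)$. We claim that $\tilde S(y)>S(y-h)$ for $0<y<y_1$. This is clear for $y\le h$. If the claim fails, continuity gives a first point $y^*\in(h,y_1)$ with $\tilde S(y^*)=S(y^*-h)$. Since $\kappa>0$,
\[
V_2(y^*)=\int_0^{y^*}\kappa(y^*-x)V_1(x)\,dx>\int_0^{y^*}\kappa(y^*-x)U_1(x-h)\,dx=U_2(y^*-h),
\]
a contradiction. Letting $h\downarrow0$ gives $\tilde S\ge S$ on $[0,y_1)$. The argument is symmetric in $S$ and $\tilde S$, so they agree on $(-\infty,y_1)$.

\medskip\noindent\textbf{Step 3: Continuation.}
Let $x_0=\sup\{x:S=\tilde S\text{ on }(-\infty,x)\}\ge y_1$, and suppose that $x_0<\infty$. Both $D_i$ vanish to the left of $x_0$. On $[x_0,x_0+y_1]$, the last identity in \eqref{eq:three} thus involves $U_1$ and $U_2$ only on $[0,y_1]$. Lemma \ref{lem:kappa}, applied after a shift by $x_0$, gives $D_2=\kappa*D_1$ almost everywhere on this interval. By \eqref{eq:coerce}, for $0<\epsilon\le y_1$,
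\[
\psi\big(S(y_1/2)\big)\int_{x_0}^{x_0+\epsilon}|D_1|\le\int_{x_0}^{x_0+\epsilon}|D_2|\le\Big(\int_0^\epsilon\kappa\Big)\int_{x_0}^{x_0+\epsilon}|D_1| .
\]
For small $\epsilon$ this forces $D_1=0$ almost everywhere on $[x_0,x_0+\epsilon)$, and then everywhere by right-continuity. This contradicts the definition of $x_0$.

\medskip\noindent\textbf{Step 4: An atom at the endpoint.}
Suppose that $u_0=S(0)>0$. Put $\chi=P_2/P_1$ on $(0,1]$ and $\chi(0)=0$. The number $\chi(u)$ is the average of $\psi$ over $[0,u]$ with weight $P_1'$. So $\chi$ is continuous and strictly increasing, and $\chi(u)<\psi(u)$ for $u>0$. Laplace transformation of the middle identity in \eqref{eq:three} gives, for $z>0$,
\[
\frac{\int_0^\infty e^{-zy}\chi(S(y))U_1(y)\,dy}{\int_0^\infty e^{-zy}U_1(y)\,dy}
=\frac{\int_0^\infty e^{-zy}\chi(\tilde S(y))V_1(y)\,dy}{\int_0^\infty e^{-zy}V_1(y)\,dy}.
\]
The functions $U_1,V_1$ are bounded and positive on $(0,\infty)$, so both weights concentrate at zero as $z\to\infty$. Hence $\chi(S(0))=\chi(\tilde S(0))$, that is, $\tilde S(0)=u_0$.

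Define $x_0\ge0$ as in Step 3, suppose that it is finite, and let $\|\cdot\|$ be the norm of $L^1[x_0,x_0+\epsilon]$. For small $\epsilon$, the first identity in \eqref{eq:three} and \eqref{eq:coerce} give
\[
\big(P_1(u_0)-\mu_1(0,\epsilon]\big)\psi(u_0)\|D_1\|\le\big(P_1(u_0)-\mu_1(0,\epsilon]\big)\|D_2\|\le\mu_2[0,\epsilon]\,\|D_1\| .
\]
As $\epsilon\downarrow0$, the outer coefficients tend to $P_1(u_0)\psi(u_0)$ and $P_2(u_0)$. The first is larger because $\psi(u_0)>\chi(u_0)$. Thus $\|D_1\|=0$ for small $\epsilon$, which is again a contradiction.

\medskip\noindent\textbf{Step 5: The auction effect.}
We have shown that $\tilde F=F(\cdot-c)$ for some $c$. Hence $[\phi_H(t)-e^{itc}\phi_{\tilde H}(t)]L_n(t;F)=0$. Since $F$ is carried by a half-line, $L_n(\cdot;F)$ vanishes on no interval, as in Appendix \ref{app:cross}. Continuity gives $\tilde H=H(\cdot+c)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:generic}}

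Let $\varrho$ be the sum of the L\'evy distances between the components of two structures. Let $\mathcal B_j$ be the set of $(F,H)$ that have an equivalent structure $(\tilde F,\tilde H)$ with
\begin{equation}\label{eq:far}
\varrho\big((\tilde F,\tilde H),(F(\cdot-c),H(\cdot+c))\big)\ge1/j\qquad\text{for all }c\in\R .
\end{equation}
The left side is continuous in $c$ and tends to $2$ as $|c|\to\infty$. So the unidentified structures are exactly $\bigcup_j\mathcal B_j$.

We show that $\mathcal B_j$ is weakly closed. Let $(F_l,H_l)\in\mathcal B_j$ converge to $(F,H)$, and choose corresponding structures $(\tilde F_l,\tilde H_l)$. The L\'evy distance is translation invariant, so we may assume that $\tilde H_l$ has median zero. The price distributions depend continuously on the structure and are therefore tight. If a sum of two independent variables lies in an interval with probability greater than $1-\epsilon$, then each summand lies in some interval of the same length with probability greater than $1-\epsilon$. For $\epsilon<1/2$ that interval contains its medians. Thus $(\tilde H_l)$ is tight. By subtraction $(G_n(\tilde F_l))$ is tight, and hence so is $(\tilde F_l)$. Any subsequential limit of $(\tilde F_l,\tilde H_l)$ is equivalent to $(F,H)$ and satisfies \eqref{eq:far}.

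The identified structures therefore form a $G_\delta$ set for weak convergence, and also for the finer $L^1$ topology on densities. By Theorem \ref{thm:id}(a) they include all pairs of histograms with finitely many bins. These pairs are dense in both spaces. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:non}}

Define $\Lambda=\Gamma_m^{-1}\circ\Gamma_n$, an increasing homeomorphism of $[0,1]$. On $(0,1)$ it is analytic with $\Lambda'>0$, and $\Lambda(v)<v$ because $\Gamma_m>\Gamma_n$. Since $\Gamma_k(v)=\binom k2v^2(1+O(v))$, the function $\sqrt{\Gamma_k}$ extends analytically to a neighborhood of zero, with nonzero derivative there. So $\Lambda$ is analytic at zero, with $\Lambda'(0)=\vartheta=\sqrt\lambda\in(0,1)$.

Koenigs' theorem \citep[Theorem 8.2]{Milnor} states that an analytic map fixing zero with multiplier $0<|\vartheta|<1$ admits a local analytic $\sigma$ with $\sigma(0)=0$, $\sigma'(0)=1$ and $\sigma\circ\Lambda=\vartheta\sigma$. Here $\sigma=\lim_j\vartheta^{-j}\Lambda^{\circ j}$ is real on the real axis. Every orbit in $[0,1)$ tends to zero, so $\sigma=\vartheta^{-j}\sigma\circ\Lambda^{\circ j}$ extends $\sigma$ analytically to $[0,1)$, with $\sigma'>0$. Letting $v\uparrow1$ in the functional equation shows that $\sigma(1-)=\infty$.

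For $0\le\epsilon<1/(2\pi)$ define
\[
F_\epsilon(x)=1-\sigma^{-1}\big(\vartheta^{\,x+\epsilon\sin2\pi x}\big).
\]
This is a distribution function with a positive analytic density. For $\epsilon>0$ it is not a translate of $F_0$. The functional equation gives $1-F_\epsilon(x+1)=\Lambda(1-F_\epsilon(x))$, that is,
\begin{equation}\label{eq:wave}
G_m(F_\epsilon(x+1))=G_n(F_\epsilon(x)).
\end{equation}
The right tail of $F_\epsilon$ is $O(\vartheta^x)$. Equation \eqref{eq:wave} implies $F_\epsilon(x)^{n-1}\le mF_\epsilon(x+1)^{m-1}$. Hence $F_\epsilon(x)/F_\epsilon(x+1)\to0$ as $x\to-\infty$, and the left tail is at most exponential too.

Fix $\epsilon>0$, and let $Z_0$ and $Z_\epsilon$ be independent with distribution functions $G_n(F_0)$ and $G_n(F_\epsilon)$. Take
\[
(F,H)=(F_0,G_n(F_\epsilon)),\qquad(\tilde F,\tilde H)=(F_\epsilon,G_n(F_0)).
\]
In both structures the price with $n$ bidders has the law of $Z_0+Z_\epsilon$. By \eqref{eq:wave}, the price with $m$ bidders has the law of $Z_0+Z_\epsilon+1$. All four distributions have the stated regularity.

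Suppose that expected prices agreed for every $k\ge2$. With $c=EZ_0-EZ_\epsilon$, this would give
\[
\int_0^1\big(F_0^{-1}(u)-F_\epsilon^{-1}(u)-c\big)(1-u)\,u^{k-2}\,du=0,\qquad k\ge2 .
\]
An integrable function on $[0,1]$ whose moments all vanish is zero. So $F_\epsilon$ would be a translate of $F_0$, a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rate}(a)}\label{app:upper}

Constants in this subsection depend only on $(n,m,s,\beta,M,\tau)$. For $F\in\mathcal F$ and $k\in\{n,m\}$, the density $G_k'(F)f$ vanishes at both ends of the support because $k\ge3$. It has two bounded derivatives on the support. Two integrations by parts give
\begin{equation}\label{eq:decay}
t^2|L_k(t;F)|\le C .
\end{equation}
For $F,\tilde F\in\mathcal F$ define
\[
N_T(F,\tilde F)^2=\int\frac{t^4\,|L_n(t;F)L_m(t;\tilde F)-L_m(t;F)L_n(t;\tilde F)|^2}{(1+|t|/T)^{2q}}\,dt .
\]

\begin{lem}\label{lem:stab}
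For all $F,\tilde F\in\mathcal F$ and $T\ge1$, $\ \|\tilde f-f\|_{L^2(I(F))}\le C\big(N_T(F,\tilde F)+T^{-s}\big)$.
\end{lem}

\begin{proof}
Measure each variable by its distance from its own upper endpoint. Let $S$ and $\tilde S$ be the resulting distribution functions, and let $\ell\in[1/M,M]$ be the shorter of their support lengths. Use the polynomials \eqref{eq:upperP}.

\medskip\noindent\textbf{Step 1: An approximate Volterra equation.}
The functions $U_i,V_i$ are bounded in $C^{s+1}[0,\ell]$. At zero, $U_1$ and $V_1$ vanish to order two, and $U_2$ and $V_2$ to order three. As distributions on $(-\infty,\ell)$,
\[
U_1'''=c_1\delta+r_1,\qquad U_2'''=r_2,
\]
where $r_1,r_2$ are bounded in $C^{s-2}[0,\ell]$. The numbers $c_1=2p_1S'(0)^2$ and $r_2(0)=6p_2S'(0)^3$ lie in $[1/C,C]$. Put
\[
\rho=(U_1*V_2-U_2*V_1)''' ,\qquad\text{so that}\qquad \rho=c_1V_2+r_1*V_2-r_2*V_1\ \text{ on }(-\infty,\ell).
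\]
We have $(r_i*V_j)'''=V_j''(0+)r_i+r_i*V_j'''$ on $(0,\ell)$, with classical derivatives on the right. Hence $\rho$ is bounded in $C^{s+1}[0,\ell]$, and $\rho(0)=0$. On the whole line $\rho'=(\mu_1*\nu_2-\mu_2*\nu_1)''$. By \eqref{eq:upperP} and \eqref{eq:decay}, $\rho'\in L^2(\R)$ and $\|\rho'\|_T=\lambda(1-\lambda)^{-1}N_T(F,\tilde F)$. Lemma \ref{lem:interp} gives
\[
\Delta:=\|\rho'\|_{L^2[0,\ell]}\le C\big(N_T(F,\tilde F)+T^{-s}\big).
\]
It remains to bound $\|\tilde f-f\|_{L^2(I(F))}$ by $C\Delta$. The densities are bounded, so we may assume that $\Delta$ is below a small constant.

On $[0,\ell]$ the measure $c_1\delta+r_1$ has a convolution inverse $c_1^{-1}\delta+r$ with $|r|\le C$. Convolve this inverse with $r_2$ and with $\rho$, and call the results $\kappa$ and $\xi$. Then, on $(-\infty,\ell]$,
\begin{equation}\label{eq:approx}
U_2=\kappa*U_1,\qquad V_2=\kappa*V_1+\xi .
\end{equation}
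Since $s\ge3$, on $[0,\ell]$ we have
\[
|\kappa|+|\kappa'|\le C_0,\qquad \kappa(0)\ge1/C_0,\qquad \|\xi\|_\infty+\|\xi'\|_2\le C\Delta
\]
for a constant $C_0$.

\medskip\noindent\textbf{Step 2: Alignment at a quantile.}
Fix a constant $u_*>0$ with $4MC_0^2u_*\le1$ and $2M^2u_*\le\tau/8$. Let $y_*=S^{-1}(u_*)\le Mu_*$. Let $S^\sharp=\tilde S(\cdot-h)$ be the translate with $S^\sharp(y_*)=u_*$, so that $|h|\le Mu_*$. For the rest of the proof set $D_i=P_i(S^\sharp)-P_i(S)$ and $\ell_1=\ell-Mu_*$. The densities are at most $M$, so
\begin{equation}\label{eq:reach}
\max\{S(\ell_1),S^\sharp(\ell_1)\}\ge1-2M^2u_*\ge1-\tau/8 .
\end{equation}
In particular $\ell_1>y_*$. The functions $D_i$ are Lipschitz and vanish on $(-\infty,-Mu_*]$. By \eqref{eq:approx}, on $(-\infty,\ell_1]$,
\begin{align}
D_2&=\kappa*D_1+\xi(\cdot-h),\label{eq:D}\\
D_2'&=\kappa(0)D_1+\kappa'*D_1+\xi'(\cdot-h)\quad\text{almost everywhere.}\label{eq:Dprime}
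\end{align}
Multiply \eqref{eq:Dprime} by $\operatorname{sgn}D_2=\operatorname{sgn}D_1$ and integrate over $[-Mu_*,y_*]$. The left side integrates to $|D_2(y_*)|=0$. The interval has length at most $2Mu_*$, so
\[
C_0^{-1}\int_{-\infty}^{y_*}|D_1|\le2Mu_*C_0\int_{-\infty}^{y_*}|D_1|+C\Delta .
\]
By the choice of $u_*$, it follows that $\int_{-\infty}^{y_*}|D_1|\le C\Delta$.

\medskip\noindent\textbf{Step 3: Propagation.}
On $[y_*,\ell_1]$ both $S$ and $S^\sharp$ are at least $u_*$. There \eqref{eq:coerce} and \eqref{eq:D} give
\[
\psi(u_*)|D_1(y)|\le C_0\int_{y_*}^y|D_1|+C\Delta .
\]
Gronwall's inequality yields $|D_1|\le C\Delta$ on $[y_*,\ell_1]$. Then \eqref{eq:Dprime} gives $\|D_2'\|_{L^2[y_*,\ell_1]}\le C\Delta$.

For small $\Delta$, uniform continuity of $P_1^{-1}$ implies $|S^\sharp-S|\le\tau/8$ on $[y_*,\ell_1]$. In view of \eqref{eq:reach}, the interval $I'=\{y:\tau/2\le S(y)\le1-\tau/2\}$ lies in $[y_*,\ell_1]$. On $I'$ both distribution functions take values in $[\tau/4,1-\tau/4]$, where $P_1'$ and $P_2'$ are bounded away from zero. Thus $\sup_{I'}|S^\sharp-S|\le C\Delta$. The identity
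\[
D_2'=P_2'(S^\sharp)(S^\sharp-S)'+\big(P_2'(S^\sharp)-P_2'(S)\big)S'
\]
then gives $\|(S^\sharp-S)'\|_{L^2(I')}\le C\Delta$.

Finally, let $y_{1/2}$ and $y^\sharp_{1/2}$ be the medians of $S$ and $S^\sharp$. The densities are at least $1/M$ on their supports, so $|y_{1/2}-y^\sharp_{1/2}|\le C\Delta$. By the median normalization,
\[
f(x)=S'(y_{1/2}-x),\qquad \tilde f(x)=(S^\sharp)'(y^\sharp_{1/2}-x).
\]
For $x\in I(F)$ and small $\Delta$, both arguments lie in $I'$, where $(S^\sharp)'$ is Lipschitz with constant $M$. Hence $\|\tilde f-f\|_{L^2(I(F))}\le C\Delta$.
\end{proof}

To finish the proof of the theorem, let $(F,H)$ be the true structure. Let $Q$ be the criterion \eqref{eq:crit} with $\phi_k$ in place of $\hat\phi_k$, and put
\[
W^2=\int\big(|\hat\phi_n-\phi_n|+|\hat\phi_m-\phi_m|\big)^2\frac{(1+|t|)^{2\beta}}{(1+|t|/T)^{2q}}\,dt .
\]
Since $E|\hat\phi_k(t)-\phi_k(t)|^2\le1/R$ and $q\ge\beta+1$, we have $EW^2\le CT^{2\beta+1}/R=CT^{-2s}$. By \eqref{eq:decay}, $\sup_{\mathcal F}|Q_R^{1/2}-Q^{1/2}|\le CW$. As $Q(F)=0$, the definition of $\hat F$ gives $Q(\hat F)\le C(W^2+1/R)$. On the other hand, $\phi_k=\phi_HL_k(\cdot;F)$ and $H\in\mathcal H$ imply $N_T(F,\hat F)^2\le M^2Q(\hat F)$. Lemma \ref{lem:stab} now gives
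\[
E\int_{I(F)}(\hat f-f)^2\le C\big(EW^2+R^{-1}+T^{-2s}\big)\le CT^{-2s},
\]
which is the stated bound. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rate}(b)}

The gamma law has $|\phi_H(t)|=(1+t^2)^{-\beta/2}$, so it lies in $\mathcal H$. We use Assouad's lemma in the following form \citep[Theorem 2.12]{Tsy}. Suppose that laws indexed by $\theta\in\{-1,1\}^N$ have Kullback--Leibler divergence at most $C_1$ whenever their indices differ in one coordinate. Then every estimator of $\theta$ has maximal expected Hamming error at least $Ne^{-C_1}/4$.

Because $G_k$ is nonlinear, we need a perturbation whose odd powers all have vanishing moments. The Prouhet--Thue--Morse signs provide one. Let $w(j)$ be the sum of the binary digits of $j$, let $e=q+m$, and with $\omega$ as in the proof of Lemma \ref{lem:interp} put
\[
\zeta(x)=\sum_{j=0}^{2^e-1}(-1)^{w(j)}\omega(2^ex-j).
\]
The summands have disjoint supports. So for odd $p$ the function $\zeta^p$ has the same form, with $\omega^p$ in place of $\omega$. Its Fourier transform contains the factor $\prod_{l=0}^{e-1}\{1-\exp(it2^{l-e})\}$. Hence its moments of order below $e$ vanish.

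Let $N=\lceil T\rceil$ and $h=1/(4N)$, and define on $[-1/2,1/2]$
\[
F_\theta(x)=x+\tfrac12+c_0h^{s+1}\sum_{j=1}^N\theta_j\,\zeta(x/h-j+1).
\]
For a small constant $c_0>0$ every $F_\theta$ belongs to $\mathcal F$. The perturbations are supported in $[0,1/4]\subset I(F_\theta)$.

Let $\theta$ and $\theta'$ differ only in coordinate $j$, and let $k\in\{n,m\}$. The even terms in Taylor's formula cancel, so
\[
G_k(F_\theta(x))-G_k(F_{\theta'}(x))=\pm2\sum_{p\text{ odd}}\frac{G_k^{(p)}(x+1/2)}{p!}\big(c_0h^{s+1}\zeta(x/h-j+1)\big)^p .
\]
Let $B$ be the derivative of this function. It is supported in the $j$th cell and satisfies $|B|\le Ch^s$. Its moments of order below $q$ vanish, because each $G_k^{(p)}$ is a polynomial of degree at most $m$. Thus $B=K^{(q)}$, where $K$ is supported in the same cell and $|K|\le Ch^{s+q}$.

Let $g$ be the gamma density. The two price densities differ by $g*B$, which vanishes for $x<0$. For $x\ge0$ each price density is at least $c\int_{-1/4}^{-1/8}g(x-v)\,dv\ge c\exp(-3x/2)$. Write $z=3/4+it$ and $\mathcal LB(z)=\int\exp(zx)B(x)\,dx$. By Plancherel's theorem, the chi-square divergence between the two price laws is at most
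\[
C\int(g*B)(x)^2\exp(3x/2)\,dx=C'\int|1-z|^{-2\beta}|\mathcal LB(z)|^2\,dt .
\]
Split the last integral at $|t|=1/h$, and use $|\mathcal LB(z)|=|z|^q|\mathcal LK(z)|$ on the inner part. This bounds it by
\[
Ch^{2\beta}\|B\|_2^2+Ch^{2\beta-2q}\|K\|_2^2\le Ch^{2s+2\beta+1}\le C/R .
\]
The Kullback--Leibler divergence is at most the chi-square divergence and adds over the $2R$ auctions. It is therefore bounded by a constant for the full sample.

Given $\check f$, estimate $\theta_j$ by the sign whose density is closer to $\check f$ in $L^2$ on the $j$th cell. Each wrong sign contributes at least $c_0^2h^{2s+1}\|\zeta'\|_2^2$ to the loss. Assouad's lemma bounds the maximal risk below by $cNh^{2s+1}\ge c'R^{-2s/(2s+2\beta+1)}$. \hfill$\square$

\end{document}
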